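\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\oM{\overline{\mathcal{M}}}
\def\cM{\mathcal{M}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\V{\mathbb{V}}
\def\cV{\mathcal{V}}
\def\cO{\mathcal{O}}
\def\A{\mathsf{A}}
\def\R{\mathsf{R}}
\def\sS{\mathsf{S}}
\def\Ver{\mathsf{Ver}}
\def\Hom{{\rm Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{A Hodge index theorem for Witten's class\\ via tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Wei, and Xu have conjectured that the descendant polynomials of Witten's $r$-spin class are Lorentzian. The conjecture is proven here in genus $0$, for every $r$, whenever the number of labels greater than $1$ exceeds the codimension of the class by at most $1$. In this range, Witten's class satisfies the Hodge index theorem for all divisors on $\oM_{0,n}$, a property which fails in general. The proof has two parts. Witten's class is characterized by the boundary strata on which it vanishes, and a differential form with unitary coefficients vanishing on the same strata is constructed from tilting modules for quantum $\mathsf{sl}_2$.
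\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Intersection numbers of nef divisors on an irreducible projective variety are the coefficients of a Lorentzian polynomial \cite{BH}. Hashemi \cite{Has} has applied this principle to the $\psi$, $\kappa$, and $\lambda$ classes on $\oM_{g,n}$. Witten's $r$-spin class is a virtual class, and the principle does not apply to it. Nevertheless, Liu, Wei, and Xu \cite[Conjecture 1.1]{LWX} conjecture that
\begin{equation}\label{Eq:pure}
\frac1{d!}\int_{\oM_{g,n}} W^r_{g,n}(a_1,\ldots,a_n)\,(x_1\psi_1+\cdots+x_n\psi_n)^d
\end{equation}
is always Lorentzian or zero. In genus $0$, they prove the following cases:
\begin{enumerate}
\item[(i)] $r\le5$,
\item[(ii)] Witten's class has codimension at most $1$,
\item[(iii)] the labels are obtained by appending zeros to a list with $d\le1$,
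\item[(iv)] at most three labels lie outside $\{0,r-2\}$.
\end{enumerate}
The bound in (i) reflects a real obstacle. For $r=6$, there is a 7-pointed example which ceases to be Lorentzian once $\kappa$ classes are allowed \cite[Proposition 7.1]{LWX}. So Witten's class does not always satisfy the Hodge index theorem.

We prove that the obstacle disappears, for every $r$, in the presence of sufficiently many labels equal to $1$. There is no bound on the codimension, on the degree $d$, or on the number of other labels. We do not prove the full conjecture: our results concern genus $0$ and require the hypothesis \eqref{Eq:hyp} below.

\subsection{Witten's class in genus 0}\label{Ssec:W}
By (i), we may assume $r\ge4$. Let
$$k=r-2\,.$$
Let $\mathbf a=(a_1,\ldots,a_n)$ be a list of $n\ge3$ labels in $\{0,\ldots,k\}$ satisfying
$$\sum_{i=1}^n a_i=k+rc\,,\qquad c\in\mathbb Z_{\ge0}\,.$$
Witten's class \cite{W2}
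$$W(\mathbf a)=W^r_{0,n}(\mathbf a)\in H^{2c}(\oM_{0,n})$$
has codimension $c$. Let $d=n-3-c$. We use the normalization of \cite[Section 0.3]{PPZ}, and we require only the following properties. The classes form a cohomological field theory with pairing $\eta_{ab}=\delta_{a+b,k}$ and with the label $0$ as unit. They vanish when $c$ is not an integer. The 3-point classes with $c=0$ equal $1$, and
$$W(1,1,k,k)=\frac1r\,[{\rm pt}]\,.$$

A label is {\em large} if it is at least $2$. Let $m$ be the number of large labels. Our hypothesis is
\begin{equation}\label{Eq:hyp}
m\le c+1\,.
\end{equation}
Equivalently, the number of labels equal to $1$ is at least
$$\sum_{a_i\ge2}(r-a_i)\,-\,2\,.$$
Every list of labels can be completed to a list satisfying \eqref{Eq:hyp} by appending ones.

\subsection{Lorentzian polynomials}
We recall the facts needed from \cite[Section 2]{BH}. A form of degree $d$ with all coefficients positive is {\em Lorentzian} if the Hessian of each partial derivative of order $d-2$ has at most one positive eigenvalue. Limits and partial derivatives of Lorentzian polynomials are Lorentzian. We count $0$ as Lorentzian.

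For $s\ge0$, define the mixed polynomial
$$F_{\mathbf a,s}(\mathbf x,\mathbf y)=\sum_{|\mathbf e|+|\mathbf f|=d}\ \frac{\mathbf x^{\mathbf e}\,\mathbf y^{\mathbf f}}{\mathbf e!\,\mathbf f!}\int_{\oM_{0,n}}W(\mathbf a)\prod_{i=1}^n\psi_i^{e_i}\prod_{j=1}^s\kappa_{f_j}\,.$$
For $s=0$, we recover \eqref{Eq:pure}.

\begin{theorem}\label{Thm:Lor}
If $m\le c+1$, then $F_{\mathbf a,s}$ is Lorentzian for all $s\ge0$.
\end{theorem}

In particular, the conjecture holds in genus $0$ for all $r$ when at most three labels lie outside $\{0,1\}$. Theorem \ref{Thm:Lor} applies if $c\ge2$, and (ii) applies otherwise.

\subsection{The Hodge index theorem}
Theorem \ref{Thm:Lor} follows from a statement about arbitrary divisors.

\begin{theorem}\label{Thm:HI}
Let $m\le c+1$. The intersection of $W(\mathbf a)$ with any $d$ ample classes is positive. If $d\ge2$ and $H_1,\ldots,H_{d-2}$ are nef, the quadratic form
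$$x\ \mapsto\ \int_{\oM_{0,n}}W(\mathbf a)\,H_1\cdots H_{d-2}\;x^2$$
on $H^2(\oM_{0,n},\mathbb R)$ has at most one positive eigenvalue.
\end{theorem}

By the example of \cite{LWX} for $r=6$, the hypothesis cannot be dropped from either Theorem \ref{Thm:Lor} or Theorem \ref{Thm:HI}.

\subsection{Admissible strata}
Let $\Gamma$ be a stable tree with $n$ legs, and let $Z_\Gamma\subset\oM_{0,n}$ be the corresponding closed stratum. Legs are counted among the half-edges. The {\em branch} of a half-edge $h$ at a vertex $v$ is the part of $\Gamma$ reached from $v$ through $h$. The {\em label}
$$\ell(h)\in\{0,\ldots,r-1\}$$
is the sum modulo $r$ of the $a_i$ over the legs of the branch. Define $c_v$ by
$$\sum_{h\text{ at }v}\ell(h)=k+rc_v\,.$$
If no label is $r-1$, the two labels of every edge sum to $k$, and $\sum_vc_v=c$.

\begin{definition}
The tree $\Gamma$ and the stratum $Z_\Gamma$ are {\em admissible} if
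\begin{enumerate}
\item[$\bullet$] no label equals $r-1$,
\item[$\bullet$] $c_v={\rm val}(v)-3$ for every vertex $v$,
\item[$\bullet$] no vertex of valence at least $4$ has a half-edge of label $0$.
\end{enumerate}
\end{definition}

Admissible strata have dimension $c$. By the splitting and unit axioms, $W(\mathbf a)$ vanishes on all other strata of dimension $c$. The two parts of the proof of Theorem \ref{Thm:HI} are the following results.

\begin{theorem}\label{Thm:unique}
Let $m\le c+1$. A class in $H^{2c}(\oM_{0,n},\C)$ which vanishes on every non-admissible stratum of dimension $c$ is a multiple of $W(\mathbf a)$.
\end{theorem}

For a unitary local system $\V$ on $\cM_{0,n}$ with finite local monodromy, let $\cV$ denote Deligne's extension \cite{Del} of $\V\otimes\cO$ to $\oM_{0,n}$, with the eigenvalues of the residues in $[0,1)$.

\begin{theorem}\label{Thm:form}
Let $m\le c+1$. There exist such a local system $\V$ and a nonzero class
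$$\omega\in H^c(\oM_{0,n},\cV)$$
which restricts to $0$ on every non-admissible stratum of dimension $c$.
\end{theorem}

Together, the two results show that the product of $\omega$ with the conjugate of {\em any} class of the same type is a multiple of $W(\mathbf a)$. The Hodge-Riemann relations then leave room for a single positive direction.

Several of the ideas have precedents. Splitting off a label $1$ in the WDVV equation is the usual way of reconstructing the genus $0$ correlators, see \cite{JKV} and \cite[Section 1.2]{PPZ}. We apply the method to a single cohomology class instead of to a field theory. The appearance of $\mathsf{sl}_2$ at level $r-2$ is predicted by Witten's gauged WZW description of the theory \cite{W1}, in which correlators are Hermitian squares of conformal blocks. Tilting complexes modulo negligible modules have been used to study tensor products by Gruber \cite{Gru}. The final step resembles the calculation of the signature of the Beauville-Bogomolov form from $h^{2,0}=1$ in \cite{Bea}.

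\subsection{Plan of the paper}
Theorem \ref{Thm:unique} is proven in Section \ref{Sec:trees}, and Theorem \ref{Thm:form} is proven in Section \ref{Sec:tilt}. Theorems \ref{Thm:HI} and \ref{Thm:Lor} are deduced in Section \ref{Sec:Hodge}.

\section{Relations among admissible trees}\label{Sec:trees}

\subsection{Standard trees}
The homology of $\oM_{0,n}$ is spanned by the classes of strata \cite{Keel}. Let $\A(\mathbf a)$ be the quotient of $H_{2c}(\oM_{0,n},\Q)$ by the classes of the non-admissible strata. All equalities between trees in Section \ref{Sec:trees} take place in $\A(\mathbf a)$.

Given a tree whose stratum has dimension $c+1$ and four half-edges at one of its vertices, we have the WDVV relation
\begin{equation}\label{Eq:WDVV}
(h_0h_1\,|\,h_2h_3)=(h_0h_2\,|\,h_1h_3)\,.
\end{equation}
Each side is the sum of all splittings of the vertex which separate the indicated pairs. We write $[hh']$ for the splitting which places $h$ and $h'$ on a trivalent vertex.

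A leg of label $1$ will be called a {\em one}. At every vertex of an admissible tree,
$$\sum_{h\text{ at }v}\big(r-\ell(h)\big)=2r+2\,,$$
and every term is at least $2$. Hence, a vertex of valence at least $4$ which carries two ones is 4-valent with labels $(1,1,k,k)$. Such a vertex is {\em standard}. An admissible tree is {\em standard} if every vertex is either trivalent or standard. By Section \ref{Ssec:W},
\begin{equation}\label{Eq:value}
\int_{Z_\Gamma}W(\mathbf a)=r^{-c}\qquad\text{for $\Gamma$ standard.}
\end{equation}

A standard tree has $c$ standard vertices, each carrying a {\em pair} of ones. A half-edge of label $k$ at a standard vertex is either a leg or is joined to a half-edge of label $0$ at a trivalent vertex. After the standard vertices and their pairs are removed, there remain $c+1$ components, which we call {\em blocks}. A block is a trivalent tree or a bare leg, and the labels of the legs in a block sum to $k$. The blocks are the vertices of an auxiliary tree whose edges are the standard vertices. Conversely, all such data arise from standard trees.

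\begin{lemma}\label{Lem:exist}
Let $S$ be a set of at most $c+1$ legs which contains all the legs with large labels. There is a standard tree in which the legs of $S$ lie in distinct blocks.
\end{lemma}

\begin{proof}
Place the legs of $S$ in distinct blocks, and fill all $c+1$ blocks with ones up to the sum $k$. Exactly $k+rc-k(c+1)=2c$ ones remain to form the pairs. The remaining legs of label $0$ may be placed in any block.
\end{proof}

\subsection{Elementary moves}
The following moves preserve the class of an admissible tree.

\vspace{6pt}\noindent{\bf Flop.} Contract an edge between trivalent vertices. The four labels at the new vertex sum to $k$, so the three splittings are admissible. They are equal by \eqref{Eq:WDVV}.

\vspace{6pt}\noindent{\bf Slide.} Let $h_0$ be a half-edge of label $0$ at a trivalent vertex. The branch of $h_0$ may be detached and then attached, at a new trivalent vertex, to any edge or leg of the rest of the tree. Indeed, passing a trivalent vertex is a flop. When passing a vertex of higher valence, relation \eqref{Eq:WDVV} reads $[h_0h_1]=[h_0h_2]$, since in all other terms $h_0$ lies at a vertex of valence at least $4$.

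\vspace{6pt}\noindent{\bf Transfer.} Consider a 5-valent vertex with two ones $u,u'$ and three further half-edges $x,y,z$ whose labels lie in $\{1,\ldots,k\}$ and sum to $2k$. By \eqref{Eq:WDVV},
$$[ux]+[yz]=[uy]+[xz]=[uz]+[xy]\,.$$
The tree $[ux]$ can be admissible only if $\ell(x)<k$. The tree $[yz]$ can be admissible only if $\ell(y)+\ell(z)\le k$, that is, if $\ell(x)=k$. Therefore,
\begin{align}
[ux]&=[uy]&&\text{if }\ell(x),\ell(y)<k\,,\label{Eq:T1}\\
[xy]&=[ux]&&\text{if }\ell(z)=k\,.\label{Eq:T2}
\end{align}

\noindent{\bf Exchange.} Suppose a standard vertex with pair $u,u'$ is adjacent to a trivalent vertex which carries a one $w$. By \eqref{Eq:T2} with $x=w$, the tree equals $[uw]$, which is symmetric in $u$ and $w$. So $u$ and $w$ may be exchanged.

\begin{lemma}\label{Lem:connect}
If $m\le c+1$, all standard trees are equal.
\end{lemma}

\begin{proof}
By flops, the internal shape of a block is irrelevant, which settles the case $c=0$. Let $c\ge1$.

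By slides, legs of label $0$ move freely among the blocks. In the auxiliary tree, an end of an edge may be slid along an adjacent edge. We can thus reach a star centered at a chosen block $B_0$. Three more slides interchange any two edges $e,f$ of the star:
$$B_1\overset e-B_0\overset f-B_2\ \leadsto\ B_0\overset e-B_1\overset f-B_2\ \leadsto\ B_0\overset e-B_2\overset f-B_1\ \leadsto\ B_2\overset e-B_0\overset f-B_1\,.$$
Hence, the class depends only upon the partition of the legs of positive label into blocks and pairs.

A one in a block can be exchanged with a one in any pair, after the two have been brought next to each other. To exchange ones of two different pairs, attach the two standard vertices to a common block, slide the first onto the chosen one of the second, apply the exchange move, and slide back. So every permutation of the ones preserves the class.

We need only show that every standard tree equals a standard tree with the large legs in distinct blocks. Suppose a block $B$ contains two large legs. Since $m\le c+1$, another block $B'$ contains none. We arrange that $B'$ consists of exactly $k$ ones and is a leaf of the auxiliary tree, joined to $B$ by a standard vertex with pair $u,u'$. We arrange also that the adjacent vertex of $B$ has two branches $x,y$, each containing a large leg of $B$.

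By \eqref{Eq:T2}, the tree equals $[ux]$. The latter has a 4-valent vertex carrying $u'$ and three branches whose labels sum to $2k+1$. Using \eqref{Eq:T1}, we transfer ones from $B'$ to the other two branches until both have label $k$. A single one of $B'$ is left, so the resulting tree is standard. The number of blocks containing large legs has increased, and we conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:unique}}
By \eqref{Eq:value} and Lemmas \ref{Lem:exist} and \ref{Lem:connect}, Theorem \ref{Thm:unique} is a consequence of the following result.

\begin{proposition}
If $m\le c+1$, then $\A(\mathbf a)$ is spanned by standard trees.
\end{proposition}

\begin{proof}
Call a vertex {\em bad} if it is neither trivalent nor standard. Let $\delta(v)$ be the number of half-edges at $v$ which are not ones. A bad vertex carries at most a single one, so
$$\delta(v)\ge3\,,\qquad c_v\le\delta(v)-2\,.$$
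The {\em complexity} of an admissible tree is the multiset of pairs $(\delta(v),{\rm val}(v))$ of its bad vertices. Pairs are ordered lexicographically. A multiset decreases when an element is replaced by finitely many smaller elements, possibly none. We argue by induction on $n$ and then on the complexity.

Let $v$ be a bad vertex of an admissible tree $\Gamma$. Consider the $\delta(v)$ branches at $v$ which are not ones. For such a branch $B$, let $m_B$ be the number of large legs, and let
$$c_B=\Big\lfloor\frac1r\sum_{i\in B}a_i\Big\rfloor\,.$$
If $c_B\le m_B-1$ for all $B$, then
$$c=c_v+\sum_Bc_B\le\big(\delta(v)-2\big)+\big(m-\delta(v)\big)=m-2\,,$$
contrary to the hypothesis. So some branch satisfies $m_B\le c_B$. Its label $\ell$ at $v$ is positive by admissibility. The branch is therefore not a single leg.

Cut $B$ from $v$. We obtain an admissible tree with fewer than $n$ legs for a list of codimension $c_B$, with a new leg of label $k-\ell$. The new leg and the large legs of $B$ number at most $c_B+1$. Relations for the smaller list yield relations in $\A(\mathbf a)$ by gluing. By induction on $n$ and Lemmas \ref{Lem:exist} and \ref{Lem:connect}, we may replace $B$, up to a scalar, by a standard tree in which the block of the new leg contains no other large leg. The complexity does not increase. The block contains $\ell$ ones of $B$. After flops, these ones are attached consecutively along a path starting at $v$.

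Let $u$ be the one nearest to $v$. Contract the edge between $v$ and the vertex of $u$, and let $h_1$ lead to the rest of $B$. Choose two of the other branches at $v$ which are not ones, with half-edges $h_2,h_3$. Relation \eqref{Eq:WDVV} for $u,h_1,h_2,h_3$ expresses
$$[uh_1]-[uh_2]$$
through splittings in which $u$ lies at a vertex $v'$ of valence at least $4$. Let $v''$ be the other new vertex of such a splitting. The vertex $v'$ loses two of $h_1,h_2,h_3$ and gains an edge. The vertex $v''$ loses one of them and gains an edge. Hence,
$$\delta(v')<\delta(v)\,,\qquad\delta(v'')\le\delta(v)\,,\qquad{\rm val}(v'')<{\rm val}(v)\,.$$
So $[uh_1]=[uh_2]$ modulo trees of lower complexity.

We move the $\ell$ ones past $v$ successively in this way. If a non-admissible tree is reached, we are done. If $B$ consists only of the $\ell$ ones, then after $\ell-1$ steps the branch has become a one, and $\delta(v)$ has dropped. Otherwise, after $\ell$ steps, $v$ has a half-edge of label $0$, and the tree vanishes.
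\end{proof}

\section{Tilting modules}\label{Sec:tilt}

\subsection{The Verlinde category}
Let $q^{1/2}=e^{\pm\pi i/2r}$. The sign will be chosen in Lemma \ref{Lem:four}. We work with finite dimensional weight modules over Lusztig's quantum group for $\mathsf{sl}_2$ at $q$. The following facts are standard, see \cite{AP} and \cite[Section 3.3]{BK}.

\begin{enumerate}
\item[(a)] The modules form a ribbon category. The twist acts on the Weyl module $\Delta(N)$ by $\theta_N=q^{N(N+2)/2}$. Modules with a Weyl filtration, and also tilting modules, are closed under tensor products and direct summands. The Weyl factors of a tensor product are given by the Clebsch-Gordan rule.
\item[(b)] If $M$ has a Weyl filtration and $T$ is tilting, then ${\rm Ext}^1(M,T)=0$. Such an $M$ embeds in a tilting module with a Weyl filtered quotient.
\item[(c)] The indecomposable tilting module $T(N)$ equals $\Delta(N)$ if $N\le k$ or $N\equiv-1\bmod r$. For $j\ge1$ and $0\le b\le k$, there is an exact sequence
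$$0\to\Delta(rj+b)\to T(rj+b)\to\Delta(rj-2-b)\to0\,.$$
\item[(d)] Semisimplification is an additive ribbon functor $\sS$ from tilting modules to a semisimple category $\Ver$. It annihilates $T(N)$ for $N>k$. The simple objects of $\Ver$ are $L(b)=\sS T(b)$ for $0\le b\le k$. The object $J=L(k)$ satisfies $J\otimes L(b)=L(k-b)$.
\end{enumerate}
For our values of $q$, the braid group representations on the morphism spaces of $\Ver$ are unitary \cite{Wen}.

For $N=rj+b$, define
$$L_N=J^{\otimes j}\otimes L(b)\ \text{ if }0\le b\le k\,,\qquad L_N=0\ \text{ if }b=r-1\,.$$
The reflections in (c) preserve $\theta_N$, so the twist acts on $L_N$ by $\theta_N$.

\subsection{The derived functor}
By (b), the tilting modules are injective in the exact category of Weyl filtered modules, and there are enough of them. Resolutions below are taken in this exact category. There is a functorial embedding
$$M\to I(M)=\bigoplus_NT(N)\otimes\Hom(M,T(N))^*\,.$$
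The sum is finite. The embedding and the embedding $M\to T$ of (b) factor through each other, so
$$T\oplus I(M)/M\cong I(M)\oplus T/M\,,$$
and $I(M)/M$ is Weyl filtered. By iteration, we obtain a functorial tilting resolution $I^\bullet(M)$.

If a group $G$ acts on $M$ by module automorphisms, define
$$\R(M)=\sS\big(I^\bullet(M)\big)$$
in the derived category of objects of $\Ver$ with $G$-action. Any other equivariant tilting resolution $K^\bullet$ may be used: the equivariant maps
$$K^\bullet\to{\rm Tot}\,I^\bullet(K^\bullet)\leftarrow I^\bullet(M)$$
are homotopy equivalences once the action is forgotten, so they are quasi-isomorphisms after $\sS$ is applied. As for any derived functor, short exact sequences yield exact triangles. A tensor product of tilting resolutions is a tilting resolution, so $\R$ is compatible with tensor products and braidings. By (c) and (d),
\begin{equation}\label{Eq:RD}
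\R\big(\Delta(N)\big)=L_N\big[-\lfloor N/r\rfloor\big]\,.
\end{equation}

\subsection{Cohomology classes of the pure braid group}
Let $\mathbf N=(N_1,\ldots,N_s)$ be non-negative integers with sum $N$. The pure braid group $P_s$ acts on $\bigotimes_i\Delta(N_i)$. On the highest weight vector, it acts by a character of finite order. We always normalize by the inverse of this character. The inclusion
$$\iota:\Delta(N)\to\Delta(N_1)\otimes\cdots\otimes\Delta(N_s)$$
is then equivariant for the trivial action on $\Delta(N)$. By \eqref{Eq:RD}, $\R(\iota)$ is a class
$$\xi(\mathbf N)\in H^e\big(P_s,\V(\mathbf N)\big)\,,\qquad e=\lfloor N/r\rfloor-\sum_i\lfloor N_i/r\rfloor\,,$$
with coefficients in the unitary representation
$$\V(\mathbf N)=\Hom_{\Ver}(L_N,\,L_{N_1}\otimes\cdots\otimes L_{N_s})\,.$$

For a set $I$ of strands, let $N_I=\sum_{i\in I}N_i$. On the summand of $\V(\mathbf N)$ in which the strands of $I$ fuse to $L(b)$, the full twist $T_I$ acts by
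\begin{equation}\label{Eq:twist}
\theta_b\,/\,\theta_{N_I}\,.
\end{equation}
In particular, the center of $P_s$ acts trivially. So $\V(\mathbf N)$ is a unitary local system on $\cM_{0,s+1}$ with finite local monodromy. The last marking, at $\infty$, is the {\em root}.

\begin{lemma}\label{Lem:cable}
Let $\mathbf N'$ be obtained by replacing the entries in $I$ by $N_I$, and let $\mathbf N''=(N_i)_{i\in I}$. The restriction of $\xi(\mathbf N)$ to the cabling subgroup $P_{s-|I|+1}\times P_{|I|}$ is the image of $\xi(\mathbf N')\times\xi(\mathbf N'')$ under the composition map
$$\V(\mathbf N')\otimes\V(\mathbf N'')\hookrightarrow\V(\mathbf N)\,.$$
The restriction is $0$ if $N_I\equiv-1\bmod r$.
\end{lemma}

\begin{proof}
Braidings preserve the highest weight line, so we may assume the strands of $I$ are consecutive. Then,
$$\iota=(1\otimes\iota''\otimes1)\circ\iota'\,.$$
Both factors are equivariant for the cabling subgroup by the naturality of the braiding. Apply $\R$, using tensor products of resolutions. The map $\iota'$ yields the pull-back of $\xi(\mathbf N')$. The other factor yields the image of $\R(\iota'')$ under the exact functor which tensors with the $L_{N_i}$ for $i\notin I$ and lets $P_{s-|I|+1}$ act by the normalized braiding of $\Ver$. The latter is the class induced by $\xi(\mathbf N'')$. If $N_I\equiv-1$, then $\R$ annihilates the intermediate module by \eqref{Eq:RD}.
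\end{proof}

\subsection{Restriction to strata}\label{Ssec:restrict}
The cohomology of a local system $\V$ as above is computed by the logarithmic de Rham complex of $\cV$ \cite{Del}. Projection to the first term of the complex defines
$$\epsilon:H^*(\cM_{0,s+1},\V)\to H^*(\oM_{0,s+1},\cV)\,.$$
Let $t:P_s\to\mathbb Z$ be the linking number of the first two strands. Then, $P_s$ is the product of its center and $\ker t=\pi_1(\cM_{0,s+1})$. We write
$$\xi(\mathbf N)=\xi^\circ+t\cup\xi^\bullet$$
with $\xi^\circ$ and $\xi^\bullet$ pulled back from $\cM_{0,s+1}$, and we define
$$\omega(\mathbf N)=\epsilon(\xi^\circ)\,.$$

Let $\Gamma$ be a stable tree with $s+1$ legs. For a vertex $v$, let $\mathbf N_v$ list the sums of the $N_i$ over the branches at $v$ which do not contain the root.

\begin{lemma}\label{Lem:product}
The restriction of $\omega(\mathbf N)$ to $Z_\Gamma$ is nonzero if and only if $\omega(\mathbf N_v)\ne0$ for all vertices $v$.
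\end{lemma}

\begin{proof}
Let $Z=Z_\Gamma$, and let $U$ be a regular neighborhood of $Z$ with the boundary of the moduli space removed. The group $\pi_1(U)$ is the kernel of $t$ on the iterated cabling subgroup $\prod_vP_{{\rm val}(v)-1}$. For every unitary local system on $U$ with finite local monodromy, the projection of the logarithmic de Rham complex defines
$$\epsilon_Z:H^*(U,\V)\to H^*(Z,\cV|_Z)\,.$$
The map $\epsilon_Z$ is natural in $\V$ and respects cup products. It is compatible with $\epsilon$ under restriction, and under pull-back by the forgetful map to $\oM_{0,{\rm val}(v)}$ which retains one marking from each branch at $v$.

By Lemma \ref{Lem:cable}, $\xi^\circ|_U$ is the image of
$$\prod_v\big(\xi_v^\circ+t_v\cup\xi_v^\bullet\big)\,.$$
Since $H^1(Z,\cO_Z)=0$, we have $\epsilon_Z(t_v)=0$. So $\omega(\mathbf N)|_Z$ is the image of the external product of the $\omega(\mathbf N_v)$. The inclusion $\bigotimes_v\V(\mathbf N_v)\subset\V(\mathbf N)$ splits over $U$ by unitarity. We conclude by the K\"unneth formula.
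\end{proof}

\subsection{Three calculations}

\begin{lemma}\label{Lem:zero}
Let $s\ge3$ and $e=s-2$. If some $N_i\equiv0\bmod r$, or if $N\equiv k\bmod r$, then $\omega(\mathbf N)=0$.
\end{lemma}

\begin{proof}
We may assume $\V(\mathbf N)\neq0$. Consider a general fiber of the map which forgets the marking $i$ in the first case and the root in the second. The local monodromies on the fiber are twists $T_I$, where $I$ is a pair containing $i$ or the complement of a single strand.

The object at the forgotten marking is a power of $J$. So the strands of $I$ can fuse to only one simple object, and by the definition of the $L_N$ this object is $L_{N_I}$. By \eqref{Eq:twist}, all the local monodromies are trivial. Hence, $K\otimes\cV^*$ restricts on the general fiber to a sum of copies of $\cO_{\mathbb P^1}(-2)$ and has no sections. By Serre duality, $H^{s-2}(\oM_{0,s+1},\cV)=0$.
\end{proof}

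\begin{lemma}\label{Lem:three}
If $a,b,j\ge0$ and $a+b\le k$, then $\omega(rj+b,\,a)\ne0$.
\end{lemma}

\begin{proof}
Here, $e=0$, and we must show $\R(\iota)$ is injective on $H^j$. By the long exact sequence, it suffices to check that $L_N$ does not occur in $H^{j-1}$ of $\R({\rm coker}\,\iota)$. By \eqref{Eq:RD}, an occurrence would require the Weyl factor $\Delta(rj-2-a-b)$. But all Weyl factors have highest weight at least $rj+b-a$.
\end{proof}

\begin{lemma}\label{Lem:four}
For one choice of the sign in $q$, we have $\omega(rj+k,\,1,\,1)\ne0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $N_1=rj+k$ and $N=N_1+2$. Then, $L_N=L_{N_1}=J^{\otimes(j+1)}$, the local system $\V$ has rank $1$, and $e=1$. By \eqref{Eq:twist}, the twists $T_{12},T_{13},T_{23}$ act on $\V$ by
$$q^2\,,\qquad q^2\,,\qquad q^{-4}\,,$$
independently of $j$. For one choice of the sign, the residues of $\cV$ are $1-\frac1r$, $1-\frac1r$, and $\frac2r$. Then, $\cV=\cO(-2)$ on $\oM_{0,4}$, and $\Omega^1(\log)\otimes\cV=\cO(-1)$ has no sections. So $\epsilon$ is injective on $H^1$. Since $\V$ has no invariants, $\xi=\xi^\circ$. We must prove $\xi\ne0$.

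Let $M=\Delta(N_1)\otimes\Delta(1)\otimes\Delta(1)$, with highest weight vector $v$. Let $M'$ be the submodule generated by the weights $N$ and $N_1$. We have $M/M'=\Delta(N_1-2)$ and an equivariant sequence
$$0\to\Delta(N)\to M'\to\Delta(N_1)\otimes E\to0\,,\qquad E=M_{N_1}/\,\C Fv\,,$$
where $M_{N_1}$ is the weight space and $F$ is the lowering operator. Apply $\R$ and take multiplicity spaces of $L_N$. Since $L_{N_1-2}\ne L_N$, we find that $\xi$ is, up to sign, the class of an extension
\begin{equation}\label{Eq:ext}
0\to\V\to E\to\C\to0\,.
\end{equation}

The space $M_{N_1}$ has a basis $f_1,f_2,f_3$ obtained by lowering one tensor factor of $v$. All three coordinates of $Fv$ are nonzero. The twist $T_{12}$ fixes $f_3$ and acts on $\langle f_1,f_2\rangle$ with eigenvalues $1$ and $q^2\ne1$. The twist $T_{23}$ fixes $f_1$ and acts on $\langle f_2,f_3\rangle$ with eigenvalues $1$ and $q^{-4}\ne1$. In each plane, the fixed line is spanned by the projection of $Fv$.

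Suppose $w\in M_{N_1}$ is invariant modulo $Fv$. The vectors $(T_{12}-1)w$ and $(T_{23}-1)w$ are multiples of $Fv$ with a vanishing coordinate, so both are $0$. Then, $w$ is proportional to $Fv$ in the first two coordinates and in the last two. Hence, $w\in\C Fv$. So $E$ has no invariants, and \eqref{Eq:ext} does not split.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:form}}
By Lemma \ref{Lem:exist}, the legs can be partitioned into $c+1$ blocks and $c$ pairs. Number the legs so that blocks and pairs occur alternately as consecutive intervals. Let
$$\V=\V(a_1,\ldots,a_{n-1})\,,\qquad\omega=\omega(a_1,\ldots,a_{n-1})\,.$$
Since $N=k+rc-a_n$, the degree of $\omega$ is $c$.

Consider the standard tree obtained by attaching the legs to a path in order, with the two ones of each pair at a common vertex. Every $\mathbf N_v$ is of the form treated in Lemma \ref{Lem:three} or Lemma \ref{Lem:four}. By Lemma \ref{Lem:product}, $\omega\ne0$.

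Next, let $Z_\Gamma$ be any stratum of dimension $c$ on which $\omega$ is nonzero. All the $\omega(\mathbf N_v)$ are nonzero by Lemma \ref{Lem:product}. No label is $r-1$, since the corresponding $L_N$ would vanish. The labels at $v$ are the residues of the entries of $\mathbf N_v$, together with $k$ minus the residue of their sum. So $\omega(\mathbf N_v)$ has degree $c_v$, which forces
$$c_v\le{\rm val}(v)-3\,.$$
Both sides sum to $c$ over the vertices, so equality holds throughout. By Lemma \ref{Lem:zero}, no vertex of valence at least $4$ has a label $0$. Hence, $\Gamma$ is admissible. \qed

\section{The Hodge-Riemann relations}\label{Sec:Hodge}

\subsection{Witten's class as a norm}
By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}, there is a finite flat map
$$\pi:Y\to\oM_{0,n}$$
from a nonsingular projective variety over which $\V$ extends as a unitary local system. The pull-back
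$$H^c(\oM_{0,n},\cV)\to H^c(Y,\V\otimes\cO_Y)=H^{0,c}(Y,\V)$$
is injective by the trace. We view $\omega$ as a nonzero antiholomorphic $c$-form on $Y$ with values in $\V$.

For $\eta\in H^{0,c}(Y,\V)$, let $\{\omega,\eta\}$ be the closed $(c,c)$-form obtained from $\omega\wedge\overline\eta$ by the Hermitian pairing. We normalize by a power of $i$ so that $\{\omega,\omega\}$ is semipositive.

\begin{proposition}\label{Prop:norm}
For every $\eta\in H^{0,c}(Y,\V)$, the class $\pi_*\{\omega,\eta\}$ is a multiple of $W(\mathbf a)$. For $\eta=\omega$, the multiple is positive.
\end{proposition}

\begin{proof}
Let $Z$ be a non-admissible stratum of dimension $c$. By Theorem \ref{Thm:form}, $\omega$ pulls back to $0$ on a desingularization of each component of $\pi^{-1}(Z)$. So $\pi_*\{\omega,\eta\}$ vanishes on $Z$, and Theorem \ref{Thm:unique} applies.

The form $\{\omega,\omega\}$ has positive integral against any $d$ K\"ahler classes, so its push-forward is nonzero. The push-forward is non-negative on a standard stratum. The sign then follows from \eqref{Eq:value}.
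\end{proof}

\subsection{Proof of Theorem \ref{Thm:HI}}
The first assertion follows from Proposition \ref{Prop:norm}. For the second, we may assume by continuity that $H_1,\ldots,H_{d-2}$ are rational and ample. Let $H$ be another ample class. We will prove that the quadratic form is negative semidefinite on the hyperplane
\begin{equation}\label{Eq:prim}
\int_{\oM_{0,n}}W(\mathbf a)\,H_1\cdots H_{d-2}\,H\,x=0\,.
\end{equation}

Let $B\subset Y$ be a nonsingular complete intersection of multiples of the $\pi^*H_i$. The dimension of $B$ is $c+2$. By the Lefschetz hyperplane theorem,
$$H^{0,c}(Y,\V)\cong H^{0,c}(B,\V)\,.$$
If $x$ satisfies \eqref{Eq:prim}, Proposition \ref{Prop:norm} yields
$$\int_B\{\omega,\eta\}\,H\,x=0\qquad\text{for all }\eta\in H^{0,c}(B,\V)\,.$$
By Serre duality, $\omega\,x\,H=0$ in $H^{2,c+2}(B,\V)$. In other words,
$$\omega\,x\in H^{1,c+1}(B,\V)$$
is a primitive class of middle degree.

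The Hodge-Riemann relations hold with unitary coefficients. The sign on primitive classes of type $(1,c+1)$ is opposite to the sign on classes of type $(0,c)$. Therefore,
$$\int_B\{\omega,\omega\}\,x^2\le0\,.$$
By Proposition \ref{Prop:norm}, the left side is a positive multiple of the quadratic form of Theorem \ref{Thm:HI}. \qed

\subsection{Proof of Theorem \ref{Thm:Lor}}
By Theorem \ref{Thm:HI}, the polynomial
\begin{equation}\label{Eq:vol}
\int_{\oM_{0,n}}W(\mathbf a)\,\Big(\sum_it_iH_i\Big)^d
\end{equation}
is Lorentzian for all ample $H_i$. By passing to the limit, the same holds for nef $H_i$. The $\psi$ classes are nef, so $F_{\mathbf a,0}$ is Lorentzian.

For the $\kappa$ classes, we follow Hashemi \cite{Has}. Append $s$ labels $0$ to $\mathbf a$. Neither $m$ nor $c$ changes, and Witten's class is pulled back. Let $\overline\psi_i$ be the pull-back of $\psi_i$ from $\oM_{0,n}$. Let $\widetilde\psi_j$ be the pull-back of the last cotangent class under the map to $\oM_{0,n+1}$ which retains the markings $1,\ldots,n,n+j$. All these classes are nef. Since $\oM_{0,n+s}$ maps birationally to the $s$-fold fiber product of the universal curve,
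$$F_{\mathbf a,s}=\frac{\partial^s}{\partial y_1\cdots\partial y_s}\,\frac1{(d+s)!}\int_{\oM_{0,n+s}}W(\mathbf a,0,\ldots,0)\,\Big(\sum_ix_i\overline\psi_i+\sum_jy_j\widetilde\psi_j\Big)^{d+s}.$$
So $F_{\mathbf a,s}$ is a derivative of a polynomial of the form \eqref{Eq:vol} and is Lorentzian. \qed

\end{document}
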